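# Finite multisets in homotopy type theory: additivity of homology, geometric realization, and a delooping of the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaten, following Harting, proved in homotopy type theory that direct sums of modules are exact, by replacing the index set with its category of ordered finite multisets. We extend this method from modules to homotopy types. It shows that homology satisfies Milnor's additivity axiom, which answers a question of Graham. We then construct the geometric realization of every semi-simplicial set and use additivity to compute its homology. Finally, by realizing complexes of finite multisets, we prove that $S^3$ is a loop space and that $S^7$ is an H-space.

## 1. Results

We work in the type theory of the HoTT Book [UF], without excluded middle, choice, resizing or Whitehead's principle. All degrees and dimensions in the theorems are internal variables.

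For a set $I$, Harting's category $\mathcal HI$ has as objects the ordered finite multisets $x:\mathrm{Fin}\,k\to I$. A morphism $x\to y$ is a map $\alpha$ of the domains with $y\alpha=x$.

**Theorem A.** Let $(X_i)_{i:I}$ be pointed types indexed by an arbitrary set.

1. For every $m$, the canonical map
$$\operatorname{colim}_{x:\mathcal HI}\ \pi_m\Big(\bigvee_j X_{x_j}\Big)\longrightarrow\pi_m\Big(\bigvee_{i:I}X_i\Big)$$
is a bijection.
2. For the reduced homology theory $\tilde E_*$ of any prespectrum, the canonical map $\bigoplus_i\tilde E_n(X_i)\to\tilde E_n(\bigvee_iX_i)$ is an isomorphism.

Write $\delta^n$ for the semi-simplicial $n$-simplex. An $n$-simplex $\sigma$ of a semi-simplicial set $K$ has a boundary $\partial\sigma:\partial\delta^n\to K$.

**Theorem B.** There is a sequence of functors $R_n$ from semi-simplicial sets to types, with $R_{-1}K=\emptyset$, and there are natural pushout squares
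$$\begin{array}{ccc}K_n\times R_{n-1}(\partial\delta^n)&\longrightarrow&K_n\\ \downarrow&&\downarrow\\ R_{n-1}K&\longrightarrow&R_nK\end{array}\tag{$*$}$$
whose left map is $(\sigma,s)\mapsto R_{n-1}(\partial\sigma)(s)$. Moreover $R_{n-1}(\partial\delta^n)\simeq S^{n-1}$. The integral homology of $|K|:=\operatorname{colim}_nR_nK$ is that of the complex $(\mathbb Z[K_n],\sum_i(-1)^id_i)$.

These squares are the skeletal recursion defining the usual geometric realization. Functoriality and naturality hold coherently up to any dimension fixed in advance, uniformly in $n$.

**Theorem C.** There is a pointed connected type $B$ with $\Omega B\simeq S^3$. The sphere $S^7$ is an H-space.

### Previous results

*Additivity.* Graham [Gr] proved the suspension and exactness axioms, which give additivity for finite wedges. He posed Theorem A(2) as his Question 4.1. His companion question on sequential colimits was answered by Sojakova, van Doorn and Rijke [SDR]. For arbitrary index sets, Flaten [Fl] proved exactness of direct sums of modules, and Wärn [Wa] proved that a wedge of circles is a 1-type.

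*Realization.* Buchholtz and Favonia [BF] developed cellular cohomology for finite complexes. Ljungström and Pujet [LP] constructed cellular homology from a finitary approximation theorem. Both take attaching maps as given. Producing them from face maps in all dimensions appears to require an infinite tower of coherences; see [Bu, §3] for this class of problems.

*Spheres.* Buchholtz and Rijke [BR] constructed an H-space structure on $S^3$ and left both assertions of Theorem C open. Mimram and Oleon [MO, §6] call the delooping of $S^3$ "an important open problem in homotopy type theory".

To my knowledge, all three theorems are new in this type theory. We do not construct semi-simplicial *types*, which remains open [Al]. The proofs have not been machine-checked.

### Method

Flaten computes a direct sum as a filtered colimit over $\mathcal HI$, following Harting [Ha]. For untruncated types, forming this colimit would require infinite coherence. We instead use only the underlying graph of $\mathcal HI$. We express filteredness as a connectivity property of diagrams on this graph and show that the property survives pushouts. This gives Theorem A and the homology statement in Theorem B.

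The existence of realization needs a second replacement by a strict object, namely a groupoid mapping epimorphically onto the desired type. This comes from Kan and Thurston [KT]. Carrying an acyclic enlargement through the induction is an idea of Maunder [Ma]. In Theorem C, complexes of finite multisets supply the contractible pieces for the classical universal-bundle and small-simplices arguments.

## 2. Cited facts

Pullbacks and pushouts of types are homotopy pullbacks and pushouts. A map is *0-truncated* if its fibres are sets. The diagonal of $f:A\to B$ is $\Delta f:A\to A\times_BA$.

**(F1)** Pushouts and sequential colimits commute with each other, are stable under pullback, and satisfy descent. Sequential colimits commute with $\Sigma$-types and identity types, and hence with pullbacks. See [SDR] and [Wa, §2].

**(F2)** [Wa, §3] Let $D$ be the pushout of $B\xleftarrow{f}A\to C$. Define spans $B_k\leftarrow A_k\to C_k$ over this span, starting with $A\leftarrow A\to C$:

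- for odd $k$, put $A_k=B_{k-1}\times_BA$, $\;B_k=B_{k-1}$, $\;C_k=C_{k-1}\sqcup_{A_{k-1}}A_k$;
- for even $k>0$, put $A_k=C_{k-1}\times_CA$, $\;C_k=C_{k-1}$, $\;B_k=B_{k-1}\sqcup_{A_{k-1}}A_k$.

The canonical map $\operatorname{colim}C_k\to C\times_DC$ is an equivalence. It identifies $C_0\to\operatorname{colim}C_k$ with the diagonal of $C\to D$.

**(F3)** [Wa, §5] If both legs of $B\leftarrow A\to C$ are 0-truncated, so are the maps from $B$ and $C$ to the pushout. If moreover $B$ and $C$ are 1-types, so is the pushout.

**(F4)** [BJR] A map is an *epimorphism* if precomposition with it is an embedding for every target type. A type $A$ is *acyclic* if $A\to1$ is an epimorphism. Epimorphisms are stable under composition, pullback and pushout. The Higman group $\mathrm{Hig}$ has an acyclic classifying type, and its standard generators have infinite order. Fix one such generator $t$.

## 3. Proof of Theorem A

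### Diagrams on a graph

Fix a graph. A *diagram* $F$ consists of types $F_v$ for the vertices and maps $F_e:F_v\to F_w$ for the edges $e:v\to w$. A map of diagrams consists of maps at the vertices and a commuting square for each edge. A finite directed walk $p$ induces a composite map $F_p$.

Pullbacks, pushouts and sequential colimits of diagrams are formed at each vertex. An edge gives a map of cospans, spans or sequences, and we take the induced map. There are no relations between edges to verify.

The type of maps $F\to G$ is the equalizer of two maps
$$\prod_v(F_v\to G_v)\rightrightarrows\prod_{e:v\to w}(F_v\to G_w),$$
so these constructions have their usual universal properties. Thus (F1) and (F2) hold for diagrams: the comparison maps come from universal properties and are equivalences at each vertex.

Call $f:F\to G$ *eventually surjective* if, for every $v$ and $y:G_v$, there merely exist a walk $p$ from $v$ to some $w$ and a point $x:F_w$ with $f(x)=G_p(y)$. Define classes of maps recursively:

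- $W_{-2}$ contains all maps;
- $f\in W_{n+1}$ if $f$ is eventually surjective and $\Delta f\in W_n$.

Every $W_n$ contains the equivalences.

**Lemma 1.** For every $n$:

- (a) $W_n$ is stable under pullback.
- (b) $W_n$ is closed under composition.
- (c) If the pullback of $g$ along an eventually surjective map lies in $W_n$, so does $g$.
- (d) If $f$ and $gf$ lie in $W_n$, so does $g$.
- (e) $W_n$ is closed under sequential colimits of maps, and hence under sequential composition.
- (f) $W_n$ is stable under pushout.

*Proof.* Eventually surjective maps are stable under pullback, and under composition by concatenating walks. If $gf$ is eventually surjective, so is $g$. They also satisfy (e) and (f), because every point of a colimit merely comes from one of its pieces. So they satisfy all six statements.

We now argue by simultaneous induction. The case $n=-2$ is trivial. In passing from $n$ to $n+1$, only the diagonals remain to be checked.

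For (a) and (c), let $g'$ be the pullback of $g$ along $h$. Then $\Delta g'$ is the pullback of $\Delta g$ along a pullback of $h$. Apply (a) and (c) for $n$.

For (b) and (d), take $F\xrightarrow fG\xrightarrow gH$. We have $\Delta(gf)=k\circ\Delta f$, where $k:F\times_GF\to F\times_HF$ is the pullback of $\Delta g$ along
$$f\times f:F\times_HF\to G\times_HG.$$
This proves (b). In (d), the induction hypothesis gives $k\in W_n$. The map $f\times f$ is a composite of two pullbacks of $f$, so it is eventually surjective. Hence $\Delta g\in W_n$ by (c).

For (e), the diagonal of a sequential colimit is the colimit of the diagonals, by (F1).

For (f), let $f:A\to B$ lie in $W_{n+1}$ and use the notation of (F2). We claim that each $u_k:A_{k-1}\to A_k$ lies in $W_n$. This holds for $u_1=\Delta f$. For odd $k$, the composite $u_{k+1}u_k$ is the map
$$C_{k-1}\times_CA\to C_k\times_CA.$$
For even $k$ it is $B_{k-1}\times_BA\to B_k\times_BA$. In both cases it is a pullback of a pushout of $u_k$. So $u_k\in W_n$ implies $u_{k+1}\in W_n$, by (f), (a) and (d) for $n$. This proves the claim.

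Each $C_{k-1}\to C_k$ is an equivalence or a pushout of $u_k$, so it lies in $W_n$. By (e) and (F2), the diagonal of $C\to D$ lies in $W_n$. ∎

**Lemma 2.** A map of spans whose three components lie in $W_n$ induces a map of pushouts in $W_n$.

*Proof.* Factor the induced map as
$$B'\sqcup_{A'}C'\to B\sqcup_{A'}C\to B\sqcup_AC.$$
The first map is a composite of pushouts of $B'\to B$ and $C'\to C$. The second is a pushout of the codiagonal $A\sqcup_{A'}A\to A$. The codiagonal has a section which is a pushout of $A'\to A$, so it lies in $W_n$ by Lemma 1(d). ∎

### The multiset diagram

Take the underlying graph of $\mathcal HI$. Let $N$ be the diagram sending $x:\mathrm{Fin}\,k\to I$ to $\mathrm{Fin}\,k$. The maps $x$ define a map $\nu:N\to I$ to the constant diagram.

**Lemma 3.** The map $\nu$ lies in every $W_n$.

*Proof.* Any $i:I$ can be appended to a multiset, so $\nu$ is eventually surjective.

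A point of $N\times_IN$ at $x$ is a pair of positions $a,b$ with $x_a=x_b$. Equality of positions is decidable. If $a\ne b$, deleting position $b$ and sending it to $a$ gives an edge that identifies them. So $\Delta\nu$ is eventually surjective.

Finally, $\Delta\nu$ is an injection of sets at each vertex, so its diagonal is an equivalence. ∎

*Proof of Theorem A(1).* Consider the map of spans of diagrams
$$\Big(1\leftarrow N_x\to\sum_jX_{x_j}\Big)\longrightarrow\Big(1\leftarrow I\to\sum_iX_i\Big).$$
Its components are an equivalence, $\nu$, and a pullback of $\nu$. By Lemma 2, the induced map $w:\bigvee_jX_{x_j}\to\bigvee_iX_i$ of pointed diagrams lies in every $W_n$.

For a pointed map $f:F\to G$, the map $\Omega f$ is the pullback of $\Delta f$ along $\Omega G\to F\times_GF$. Hence $\Omega^mw\in W_0$.

Eventual surjectivity of $\Omega^mw$ gives surjectivity in (1). For injectivity, represent two classes at one multiset, using concatenation. If their images agree, eventual surjectivity of $\Delta(\Omega^mw)$ gives a walk along which they become equal. ∎

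*Proof of Theorem A(2).* By definition [Gr],
$$\tilde E_n(X)=\operatorname{colim}_a\operatorname{colim}_b\ \pi_{n+a+b}\big(\Sigma^b(X\wedge E_a)\big).$$
The functor $\Phi=\Sigma^b(-\wedge E_a)$ has a right adjoint $\Psi$ on pointed types, by [UF, Lemma 6.5.4] and [vD, Theorem 4.3.28]. Therefore
$$\Big(\Phi\bigvee_iX_i\to_*Y\Big)\simeq\prod_i(X_i\to_*\Psi Y)\simeq\prod_i(\Phi X_i\to_*Y).$$
By naturality of the adjunction, this equivalence is restriction to the summands. So $\Phi$ preserves indexed wedges.

Apply (1) to the families $\Phi X_i$ and commute colimits of sets. This gives
$$\tilde E_n\Big(\bigvee_iX_i\Big)\cong\operatorname{colim}_{x:\mathcal HI}\tilde E_n\Big(\bigvee_jX_{x_j}\Big).$$
Exactness applied to the split cofibre sequence $X\to X\vee Y\to Y$ gives finite additivity. The right side is therefore $\operatorname{colim}_x\bigoplus_j\tilde E_n(X_{x_j})$.

The category $\mathcal HI$ is filtered, so this is also the colimit in abelian groups. By [Fl, §3.3], $\operatorname{colim}_x\bigoplus_jA_{x_j}\cong\bigoplus_iA_i$ for every family of abelian groups. All these isomorphisms respect the summand inclusions. ∎

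## 4. Proof of Theorem B

### Epimorphisms and coherence

**Lemma 4.** Suppose a map from the span $X_1\leftarrow X_0\to X_2$ to the span $X_1'\leftarrow X_0'\to X_2'$ consists of epimorphisms. Then the induced map $q$ of pushouts is an epimorphism. A map factors through $q$ if and only if its restrictions to $X_1$ and $X_2$ factor through $X_1'$ and $X_2'$.

*Proof.* A map from the first pushout to $Y$ is a triple $(g_1,g_2,h)$, where $h$ identifies the restrictions of $g_1$ and $g_2$ to $X_0$. For the second pushout, $g_1$ and $g_2$ range over subtypes. The type of $h$ is unchanged, because $(X_0'\to Y)\to(X_0\to Y)$ is an embedding. ∎

Given epimorphisms $q:X\to R$ and $q':X'\to R'$, say that $u:X\to X'$ *descends* if $q'u$ factors through $q$. This is a proposition. In other words, the type of commuting squares from $q$ to $q'$ embeds in $X\to X'$. An embedding induces equivalences on all iterated identity types, which gives the following.

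**Lifting principle.** Take a diagram of types, with coherences up to some fixed dimension, and an epimorphism out of each type. If all arrows descend, the diagram lifts uniquely to a diagram of these epimorphisms and commuting squares. It therefore induces an equally coherent diagram on their targets.

### Strict groupoids

In this section a *groupoid* has a set of objects, so functors between two groupoids form a set. Sets are regarded as discrete groupoids and groups as one-object groupoids.

Let $\mathsf BG$ be the 1-type of objects of the Rezk completion of $G$ [UF, §9.9]. Maps from $\mathsf BG$ to a 1-type are functors from $G$ to its path groupoid. The operation $\mathsf B$ preserves finite products, and a functor $f$ is faithful exactly when $\mathsf Bf$ is 0-truncated. Strict diagrams of groupoids give coherent diagrams of 1-types.

For a span $G_1\xleftarrow fG_0\xrightarrow gG_2$, define $\mathrm{Cyl}(f,g)$ by adjoining to $G_1+G_2$ isomorphisms $\gamma_e:f(e)\to g(e)$, subject to naturality in $e$. This is strictly functorial in the span. By its universal property, $\mathsf B\mathrm{Cyl}(f,g)$ is the 1-truncation of the pushout of $\mathsf Bf$ and $\mathsf Bg$. **If $f$ and $g$ are faithful, it is the pushout itself**, by (F3).

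### The recursion

A *stage* consists of:

1. strict functors $T,U$ from semi-simplicial sets to groupoids, with every $\mathsf BUK$ acyclic;
2. a strict natural transformation $\eta:T\to U$ with faithful components;
3. types $RK$ and epimorphisms $q_K:\mathsf BTK\to RK$, such that $\mathsf BTf$ descends for every $f:K\to L$.

Write $Rf$ for the descended map. The type of stages is given by one finite expression, so we can define a sequence of stages by recursion on $\mathbb N$.

Stage $-1$ has $TK=\emptyset$, $UK=1$ and $RK=\emptyset$. Given stage $n-1$, written $(T,U,\eta,R,q)$, we construct stage $n$, written with primes.

**Step 1: the groupoids.** Put $S=T(\partial\delta^n)$ and $A=U(\partial\delta^n)$. For each $K$, put $E=K_n\times S$ and $V=UK\times A$. Define functors
$$\begin{aligned}
\varphi&:E\to TK\times A,&(\sigma,s)&\mapsto(T(\partial\sigma)s,\ \eta s),\\
\rho&:E\to K_n\times A,&(\sigma,s)&\mapsto(\sigma,\ \eta s),\\
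\chi&:K_n\times A\to V,&(\sigma,a)&\mapsto(U(\partial\sigma)a,\ a).
\end{aligned}$$
All three are faithful, as their second coordinates show. Naturality of $\eta$ gives a faithful functor
$$\psi:=(\eta\times\mathrm{id})\varphi=\chi\rho:E\to V.$$
Let $\iota:E\to E\times\mathrm{Hig}$ be the inclusion, and define
$$T'K=\mathrm{Cyl}(\varphi,\rho),\qquad U'K=\mathrm{Cyl}(\psi,\iota).$$
Both become pushouts after applying $\mathsf B$.

Define $\eta':T'K\to U'K$ to be $\eta\times\mathrm{id}$ on $TK\times A$ and $\chi$ on $K_n\times A$. Send $\gamma_e$ to the automorphism $\gamma_e^{-1}\circ(\mathrm{id}_e,t)\circ\gamma_e$ of $\psi(e)$, which is natural in $e$. All these definitions are strictly natural in $K$.

In the next two steps we omit $\mathsf B$ from the groupoids just defined.

**Step 2: $U'K$ is acyclic.** By pushout pasting, the retraction $U'K\to V$ is a pushout of the projection $E\times\mathsf B\mathrm{Hig}\to E$. It is therefore an epimorphism. The type $V$ is a product of two acyclic types, so $U'K\to V\to1$ is an epimorphism.

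**Step 3: $\eta'$ is faithful.** Put $Z=(TK\times A)+(K_n\times A)$, and let $W$ be the pushout of $V\leftarrow Z\to T'K$. The left leg is 0-truncated by Step 1, and the right leg by (F3). Hence $T'K\to W$ is 0-truncated.

The type $T'K$ is the coequalizer of $\varphi,\rho:E\rightrightarrows Z$. So $W$ is the coequalizer of $\psi,\psi:E\rightrightarrows V$. It follows that
$$W\simeq V\sqcup_E(E\times S^1),\qquad U'K\simeq W\sqcup_{E\times S^1}(E\times\mathsf B\mathrm{Hig}),$$
where $S^1\to\mathsf B\mathrm{Hig}$ classifies $t$.

By (F3) for the first pushout, $E\times S^1\to W$ is 0-truncated. So is $S^1\to\mathsf B\mathrm{Hig}$, since $t$ has infinite order. By (F3) for the second pushout, $W\to U'K$ is 0-truncated. The composite $T'K\to W\to U'K$ is $\eta'$ by construction.

**Step 4: the epimorphism.** Define $R'K$ to be the pushout of the lower row in
$$\begin{array}{ccccc}\mathsf BTK\times\mathsf BA&\leftarrow&K_n\times\mathsf BS&\to&K_n\times\mathsf BA\\ \downarrow&&\downarrow&&\downarrow\\ RK&\leftarrow&K_n\times R(\partial\delta^n)&\to&K_n.\end{array}$$
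The vertical maps are $q\circ\mathrm{pr}_1$, $\mathrm{id}\times q$ and $\mathrm{pr}_1$. They are epimorphisms because $q$ is one and $\mathsf BA$ is acyclic. The left square commutes by the definition of $R(\partial\sigma)$. Lemma 4 gives an epimorphism $q_K':\mathsf BT'K\to R'K$.

For $f:K\to L$, the restrictions of $q_L'\circ\mathsf BT'f$ to the two outer types are
$$\mathrm{inl}\circ Rf\circ q_K\circ\mathrm{pr}_1\qquad\text{and}\qquad\mathrm{inr}\circ f_n\circ\mathrm{pr}_1.$$
By Lemma 4, $\mathsf BT'f$ descends. This completes the recursion.

Let $R_n$ be the $R$ of stage $n$. The square $(*)$ is a pushout by definition. The cylinder defining $T'K$, together with $\gamma$, is strictly natural in $K$, and its square maps to $(*)$ by four epimorphisms. The lifting principle therefore makes $R_n$ functorial and $(*)$ natural, coherently to any fixed dimension. The same functoriality passes to $|K|$. Below we apply it only to squares, cubes and sequences of these.

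### Properties of realization

For a set $C$, let $M(C)$ be the simplicial set of nonempty ordered finite multisets in $C$. Thus $M(C)_k=C^{k+1}$. We realize a simplicial set by forgetting its degeneracy maps.

**Lemma 5.**

- (a) Realization preserves set-indexed sums, increasing sequential unions, and pushouts along degreewise complemented inclusions. It sends a union of two subobjects to the pushout over their intersection.
- (b) $|\delta^n|$ is contractible, and $|\partial\delta^n|\simeq S^{n-1}$.
- (c) $|M(C)|$ is contractible if $C$ is inhabited. So is the realization of the nerve of a poset with a least element.
- (d) The map $K_0\to|K|$ is surjective.

*Proof.* (a) In each degree, these colimits of sets are also colimits of types. For unions, this holds because joins and sequential colimits of propositions are their disjunctions. Induction using $(*)$ and (F1) shows that every $R_n$ preserves them. Hence so does $|{-}|$.

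(b) By $(*)$, a map that is bijective in degrees at most $m$ induces an equivalence on $R_m$. Also $R_mK\simeq|K|$ if $K$ has no simplices above degree $m$. For $K=\delta^n$ the left map of $(*)$ is thus an equivalence, so $|\delta^n|\simeq1$.

Let $cK$ be the cone obtained by adjoining a new first vertex. Thus $(cK)_m=K_m+K_{m-1}$, with $K_{-1}=1$. We claim that $|cK|$ is contractible, and first treat finite-dimensional $K$ by induction, starting from $c\emptyset=\delta^0$. Attaching $n$-simplices to $K$ attaches copies of $c\delta^n=\delta^{n+1}$ to $cK$ along $c\partial\delta^n$. Both have contractible realization, so $|cK|$ is unchanged. The general case follows by taking the union of the skeleta.

Since $\partial\delta^{n+1}=c\partial\delta^n\sqcup_{\partial\delta^n}\delta^n$, we get $|\partial\delta^{n+1}|\simeq\Sigma|\partial\delta^n|$, starting from $|\partial\delta^0|=\emptyset$.

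(c) Prepending a fixed element of $C$, or the least element of the poset, defines a retraction $cK\to K$.

(d) This follows from $(*)$, since $S^{n-1}$ is inhabited for $n\ge1$. ∎

### Homology

By $(*)$ and Lemma 5(b), the cofibre $R_nK/R_{n-1}K$ is naturally $\bigvee_{K_n}S^n$. By Theorem A, its reduced homology is concentrated in degree $n$. Write $C_n(K)$ for this group. A generator $e_n$ of $C_n(\delta^n)\cong\mathbb Z$ gives a natural isomorphism $\mathbb Z[K_n]\cong C_n(K)$.

As usual in cellular homology, the long exact sequences make $C_*(K)$ a complex whose $m$th homology is $H_m(R_nK)$ for all $n>m$. The map $R_nK\to|K|$ is $(n-1)$-connected, being a sequential composite of pushouts of such maps. By the Hurewicz theorem [CS] for its cofibre, it induces an isomorphism on $H_m$ for large $n$. So $C_*(K)$ computes $H_*(|K|)$.

It remains to identify the differential. Choose $e_0$ with augmentation $1$, and suppose the differential is the simplicial one in degrees below $n$. Since $|\delta^n|$ is contractible, $de_n$ generates the $(n-1)$-cycles of the augmented complex of $\delta^n$. This group is infinite cyclic, generated by the alternating sum of the faces. After changing the sign of $e_n$ if necessary, $de_n$ equals that sum. Naturality gives the formula for every $K$. This proves Theorem B. ∎

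## 5. Proof of Theorem C

### Products and deloopings

Call a simplicial set *decidable* if it has decidable equality in every degree. Degeneracy is then decidable, by testing whether $x=s_id_ix$ for some $i$. So the Eilenberg–Zilber decomposition is available: the $n$-skeleton is obtained from the previous one by attaching simplices $\Delta^n$ along the complemented inclusions $\partial\Delta^n\to\Delta^n$.

**Lemma 6.** For decidable $X$ and $Y$, the map $|X\times Y|\to|X|\times|Y|$ is an equivalence. Consequently, simplicially homotopic maps out of $X$ have homotopic realizations.

*Proof.* By Lemma 5(a), both sides preserve the skeletal attachments and their union, in each variable. Induction on dimension reduces the claim to $X=\Delta^n$ and $Y=\Delta^m$. Both sides are then contractible by Lemma 5(c).

The two end inclusions $|X|\to|X\times\Delta^1|$ are sections of the same equivalence, so they are homotopic. ∎

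**Lemma 7.** If $G$ is a decidable simplicial group, then $|G|$ is the loop space of a pointed connected type.

*Proof.* By a *bundle* we mean the quotient map $p:E\to L$ of a free $G$-action, with $L$ decidable. Call $p$ *good* if realization preserves its pullback along every vertex $\Delta^0\to L$. This is a proposition.

Suppose $p$ and a pullback $p'$ of $p$ are both good. Then the square comparing them realizes to a pullback, since by Lemma 5(d) this can be checked on fibres over vertices.

We claim that every bundle is good. Over $\Delta^n$, a lift of the top simplex gives $E\cong\Delta^n\times G$, and Lemma 6 applies. By Lemma 5(a), bundles over sums of simplices are good too.

Now induct on the dimension of $L$, starting with the empty case. Write $L$ as the pushout of
$$\mathrm{sk}_{n-1}L\leftarrow J\times\partial\Delta^n\to J\times\Delta^n.$$
Pulling back $p$ gives a cube whose top and bottom faces realize to pushouts. The three restricted bundles are good, so the two side faces at $J\times\partial\Delta^n$ realize to pullbacks. By descent, so do the other two. Every vertex of $L$ comes from one of the pieces, so $p$ is good. For general $L$, apply descent to the sequence of skeleta.

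Take $E_k=M(G_k)_k=G_k^{k+1}$, where $\alpha:[m]\to[k]$ acts by
$$\alpha^*(g_0,\dots,g_k)=(\alpha^*g_{\alpha(0)},\dots,\alpha^*g_{\alpha(m)}).$$
The diagonal right action of $G$ is free, and its quotient $L$ is decidable because $L_k\cong G_k^k$.

For $\theta:[k]\to[1]$, replace $g_j$ by $1$ whenever $\theta(j)=1$. This defines a simplicial homotopy $E\times\Delta^1\to E$ from the identity to a constant map. So $|E|$ is contractible.

Since $L$ has one vertex, $|L|$ is pointed and connected. The fibre of $|E|\to|L|$ is $|G|$ by goodness, so $\Omega|L|\simeq|G|$. ∎

### Small simplices

Let $D^k=\{u\in\mathbb Q^{k+1}:u_i\ge0,\ \sum u_i=1\}$. An *affine set* is a presheaf of sets on the category of the $D^k$ and rational affine maps. It has an underlying simplicial set. An affine map $D^m\to D^k$ is a multiset of $m+1$ points, so the representable affine sets are the $M(D^k)$.

**Lemma 8.** Let $X'\subseteq X$ be affine sets. For $\sigma\in X_k$, put
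$$X'_\sigma=\{\tau\in M(D^k):\sigma\tau\in X'\}.$$
If every $|X'_\sigma|$ is contractible, then $|X'|\to|X|$ is an equivalence.

*Proof.* Let $\kappa:K\to X$ be a semi-simplicial map. Define $Y(K)$ to consist of pairs $(\sigma\in K_k,\ \tau\in M(D^k))$, modulo $(\alpha^*\sigma,\tau)=(\sigma,\alpha\tau)$ for face inclusions $\alpha$. Its semi-simplicial structure comes from $\tau$. Each class has a unique representative in which $\tau$ lies in no proper face, and this condition is decidable.

Let $Y'(K)\subseteq Y(K)$ consist of the pairs with $\kappa(\sigma)\tau\in X'$. There are natural maps
$$K\xrightarrow{\ i\ }Y(K)\longleftarrow Y'(K),\qquad i(\sigma)=(\sigma,\mathrm{id}).$$
By the unique representatives, all three functors send skeletal attachments to pushouts along complemented inclusions. They also preserve sums and increasing unions.

On a simplex $\sigma:\delta^k\to X$, their values are $\delta^k$, $M(D^k)$ and $X'_\sigma$. All three have contractible realization. By induction on skeleta, both maps realize to equivalences for every $K$.

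Take $K=X$. Evaluation $e:Y(X)\to X$ satisfies $ei=\mathrm{id}$, so $|e|$ is an equivalence. It restricts to $e':Y'(X)\to X'$, and the composite
$$|Y'(X)|\xrightarrow{|e'|}|X'|\to|X|$$
is an equivalence. Thus $|e'|$ has a left inverse. It also has a right inverse, induced by $i$. So $|e'|$ is an equivalence, and hence so is $|X'|\to|X|$. ∎

**Lemma 9.** Suppose an affine subset $X\subseteq M(D^k)$ contains every multiset of diameter at most $1/N$ in the maximum norm. Then $|X|$ is contractible.

*Proof.* Take any affine subset $Z\subseteq M(D^k)$ and any rational affine function $h$ on $D^k$. Let $Z^h\subseteq Z$ consist of the multisets on which $h\ge0$ throughout or $h\le0$ throughout. For $\sigma\in Z_m$,
$$Z^h_\sigma=M(C_+)\cup M(C_-),\qquad C_\pm=\{u\in D^m:\pm h(\sigma u)\ge0\}.$$
If $\sigma\in Z^h$, this union is $M(D^m)$. Otherwise $h\sigma$ takes both signs at the vertices, so it has a rational zero. Then $M(C_+)$, $M(C_-)$ and their intersection all have contractible realization. In either case $|Z^h_\sigma|$ is contractible, and Lemma 8 gives $|Z^h|\simeq|Z|$.

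Apply this successively to all the functions $u_i-j/N$ with $0\le j\le N$. Every surviving multiset has diameter at most $1/N$. The result is therefore the same whether we start from $X$ or from $M(D^k)$. Hence $|X|\simeq|M(D^k)|\simeq1$. ∎

### A model of the sphere

Let $\mathcal O_k$ be the ring of functions $D^k\to\mathbb Q$ of the form $p/q$, where $p,q$ are rational polynomials and $q$ has a positive rational lower bound on $D^k$. These functions are Lipschitz. Their equality is decidable: cross-multiply, eliminate $u_0$, and compare coefficients.

Fix $d\ge1$ and put
$$G_k=\Big\{g\in\mathcal O_k^d:\ \sum_ig_i^2\text{ has a positive rational lower bound}\Big\}.$$
Precomposition makes $G$ an affine set, and its underlying simplicial set is decidable.

**Lemma 10.** $|G|\simeq S^{d-1}$.

*Proof.* Let $G^{i,\pm}\subseteq G$ consist of those $g$ for which $\pm g_i$ has a positive rational lower bound. Put
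$$Z_r=\bigcup_{i\le r}(G^{i,+}\cup G^{i,-}).$$

We first show that $|Z_d|\simeq|G|$. Given $g\in G_k$, there is a rational $\varepsilon>0$ such that at each point some $|g_i|$ is at least $\varepsilon$. Since $g$ is Lipschitz, there is an $N$ such that $g\tau\in Z_d$ whenever $\tau$ has diameter at most $1/N$. By Lemma 9, $|(Z_d)_g|$ is contractible. This conclusion is a proposition, so mere existence of $N$ suffices. Lemma 8 now applies.

An *orthant* is an intersection of sets $G^{i,\pm}$ with distinct indices $i$. We allow the empty intersection, which is $G$. An orthant $P$ involving at least one index contains a constant function $c$. It has the simplicial contraction
$$(g,\theta)\mapsto(1-\lambda_\theta)g+\lambda_\theta c,\qquad\lambda_\theta(u)=\sum_{\theta(j)=1}u_j.$$
So $|P|$ is contractible.

We prove two statements together by induction on $r\le d$:

- $|Z_r|\simeq S^{r-1}$;
- $|P\cap Z_r|\to|Z_r|$ is an equivalence for every orthant $P$ whose indices all exceed $r$.

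For $r=0$ all these types are empty. For the step, let the indices of $P$ exceed $r+1$, and put $P^\pm=P\cap G^{r+1,\pm}$. These two orthants are disjoint. By Lemma 5(a), $|P\cap Z_{r+1}|$ is the pushout of
$$|P\cap Z_r|\longleftarrow|P^+\cap Z_r|+|P^-\cap Z_r|\longrightarrow|P^+|+|P^-|.$$
By the induction hypothesis and contractibility of orthants, this span maps by equivalences to the corresponding span for $P=G$. That span is equivalent to
$$S^{r-1}\leftarrow2\times S^{r-1}\to2,$$
whose pushout is $S^r$. This proves both statements for $r+1$. ∎

*Proof of Theorem C.* For $d=4$, give $G$ pointwise quaternion multiplication. The squared norm $\|g\|^2=\sum g_i^2$ is multiplicative, so $G_k$ is closed under products. For $g\in G_k$, the function $1/\|g\|^2$ lies in $\mathcal O_k$ and has a positive lower bound. So $\bar g/\|g\|^2$ is an inverse of $g$ in $G_k$.

Thus $G$ is a decidable simplicial group. Lemmas 7 and 10 give a pointed connected type $B$ with
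$$\Omega B\simeq|G|\simeq S^3.$$
Composing with a translation of $\Omega B$ makes this equivalence pointed.

For $d=8$, the octonion norm is again multiplicative. Octonion multiplication therefore gives a simplicial map $G\times G\to G$ with a two-sided unit. By Lemmas 6 and 10, it induces an H-space structure on $|G|\simeq S^7$. ∎

The Hopf construction [UF, §8.5] then gives a fibre sequence $S^7\to S^{15}\to S^8$.
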